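\documentclass[reqno]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\T}{\mathbb T}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\mm}{\mathbf m}\newcommand{\eps}{\varepsilon}
\newcommand{\Pu}{\Pi_{\mathrm u}}\newcommand{\Ps}{\Pi_{\mathrm s}}
\newcommand{\Vu}{V_{\mathrm u}}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\dist}{dist}
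\allowdisplaybreaks

\title[Quasi-stationary measures of coupled expanding maps]{Quasi-stationary measures and dimension-free spectral gaps for mean-field coupled expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\subjclass[2020]{37C30, 37A25, 37L60, 60K35}
\keywords{quasi-stationary measures, globally coupled maps, self-consistent transfer operators, escape rates, metastability.}

\begin{abstract}
We consider $N$ expanding circle maps coupled through their mean field, without noise and without a weak coupling assumption. Each linearly stable equilibrium of the infinite system gives rise to a quasi-stationary measure of the finite system. Its marginals converge to the equilibrium, its rate of survival is exponentially close to one, and the conditioned transfer operator has a spectral gap that does not close as $N\to\infty$. The correspondence extends to unstable hyperbolic equilibria. If $\Lambda$, the product of the moduli of the unstable eigenvalues of the linearized self-consistent operator, is smaller than the microscopic expansion rate, the gap persists and the rate of survival tends to $1/\Lambda$. When the limiting dynamics is gradient-like, we deduce that the transfer operator of the system without holes has one eigenvalue exponentially close to one for each stable equilibrium, while the rest of its spectrum stays in a fixed disc of radius less than one.

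The proof rests on the observation that a random perturbation of the mean field slightly below the scale $N^{-1/2}$ has almost no effect on the evolution of densities. It is nevertheless large enough to reduce the interaction to a linear recursion.
\end{abstract}
\maketitle

\section{Introduction}

Large systems of interacting units can spend a very long time in states other than their statistical equilibrium. For mean-field interactions, the natural candidates for these states are the equilibria of the infinite system. There may be several of them even though every finite system is ergodic. Journel and Le Bris \cite{JL} made this precise for the Curie--Weiss dynamics. They conditioned the $N$-spin system not to enter a hole, and showed that its quasi-stationary measure approaches a stable mean-field equilibrium, with a rate of survival that tends to one.

Tanzi and Tenaglia \cite{TT} asked whether the same correspondence holds for mean-field coupled maps, either expanding or noisy. They separated two difficulties, the interaction and the conditioning in high dimension, and resolved the second for independent copies of a Markov chain with an $L^2$ spectral gap. Expanding maps have no such gap, so they are not covered even in the absence of interaction.

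For diffusions, confinement near a stable equilibrium over exponentially long times is proved in \cite{Mon,CC}. For coupled maps, propagation of chaos and Gaussian fluctuations are studied in \cite{Cheng}, and estimates uniform in time are known for sufficiently strong noise \cite{TT2} and for sufficiently weak coupling \cite{ETT}. Beyond weak coupling, Bardet, Keller and Zweim\"uller \cite{BKZ} constructed expanding maps whose finite systems are mixing while the infinite system is bistable, and Keller \cite{Kel} considered their large deviations. A spectral criterion for the stability of an equilibrium of the infinite system is given in \cite{CGT}. The theory of expanding maps with holes \cite{PY,LMD,DY}, on the other hand, concerns a fixed phase space. We are not aware of earlier results on quasi-stationary measures, or on spectral gaps uniform in $N$, for strongly coupled deterministic maps.

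This paper answers the question of \cite{TT} for expanding maps. We treat systems
\begin{equation}\label{model}
F_N(x)_i=f\big(x_i,\bar\phi(x)\big) \bmod 1,\qquad \bar\phi(x)=\frac1N\sum_{j=1}^N\phi(x_j)\in\R^d,\qquad x\in\T^N .
\end{equation}
The interaction thus acts through finitely many observables, as is the case for a pair interaction given by a trigonometric polynomial. Its size is restricted only by a condition ensuring that $F_N$ is expanding, which leaves room for phase transitions. The holes may have a complicated shape and need not be Markov.

Theorem \ref{thm1} associates with a hyperbolic equilibrium a quasi-stationary density $\psi_N$, which attracts regular densities at an exponential rate independent of $N$. Its rate of survival satisfies
\begin{equation}\label{intro1}
1-\lambda_N\le e^{-cN}\ \text{ in the stable case},\qquad \lambda_N\longrightarrow\prod_{|\zeta|>1}|\zeta|^{-1}\ \text{ in general},
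\end{equation}
where $\zeta$ runs over the eigenvalues of the linearized mean-field dynamics. In the unstable case we require the escape to be slower than the microscopic expansion. The second formula is the counterpart of Kifer's results on small random perturbations of a hyperbolic fixed point \cite{Ki81,Ki90}. Here there is no noise, and its role is taken by the finite-size fluctuations that the system produces itself. Theorem \ref{thm2} shows that, for gradient-like mean-field dynamics, the system without holes has no other slow modes: the eigenvalues of its transfer operator near one are counted by the stable equilibria. Corollary \ref{cor3} applies both theorems to a deterministic Curie--Weiss model.

We now describe the argument. If the values of the mean field are prescribed, the sites are independent. Over $O(\log N)$ steps there are only $e^{O(\log^2N)}$ essentially different prescriptions, and a union bound confines the surviving orbits to within about $N^{-1/2}$ of the equilibrium. This is far too crude for a spectral gap, which requires estimates with small \emph{relative} error. To obtain them we add to the mean field an auxiliary noise of size $N^{-1/2-\kappa}$, for a small $\kappa>0$. This changes densities only by a factor close to one, and a change of variables of Kac--Rice type turns the perturbed system into an integral over systems of independent sites. A site-by-site coupling shows that, at the resolution of the auxiliary noise, the fluctuations of these systems do not depend on the prescribed field. What remains is a linear recursion, whose unstable Jacobian gives \eqref{intro1}. We gain a power of $N$ in $O(\log N)$ steps, and hence a gap independent of $N$. The last step is perturbative in the spirit of \cite{KL99}. It uses coordinatewise bounded variation, as in \cite{KL06}, and the fact, familiar from one-dimensional open systems, that the discontinuities created by a hole accumulate only linearly in time.

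Section \ref{S2} contains the statements. Section \ref{S3} compares the system with independent sites, and Section \ref{S4} proves the main estimate, for a smoothed hole. Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor3} are proved in Sections \ref{S5}, \ref{S6} and \ref{S7}. The perturbation result is in Appendix \ref{app}.

\section{Hypotheses and main results}\label{S2}

Let $\T=\R/\Z$. Let $\phi\colon\T\to\R^d$ and $f\colon\R\times\R^d\to\R$ be $C^\infty$, with $f(x+1,m)=f(x,m)+q$ for an integer $q\ge2$.

\begin{hypothesis}\label{A}
Every derivative of $f$ of positive order is bounded and, with $s:=\inf\partial_xf$,
\[
\sigma:=s-\sup|\partial_mf|\,\sup|\phi'|>1 .
\]
\end{hypothesis}

All transfer operators act on densities with respect to Lebesgue measure. Let $\cL_m$ be that of the circle map $T_m=f(\cdot,m)$. The infinite system is governed by the self-consistent operator
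\[
\cT\rho=\cL_{\int\phi\rho}\,\rho .
\]
A \emph{complete orbit} is a sequence $(\rho_k)_{k\in\Z}$ of probability densities, bounded in $C^1$, with $\rho_{k+1}=\cT\rho_k$. An \emph{equilibrium} $\rho_*$ is a constant complete orbit, and $m_*=\int\phi\rho_*$ is its mean field. The differential of $\cT$ at $\rho_*$ (see \cite{CGT}) acts on $V=\{g\in C^1(\T):\int g=0\}$ by
\[
\cA g=\cL_{m_*}g+\cR\Big(\int\phi g\Big),\qquad \cR v=\frac{d}{d\tau}\Big|_{\tau=0}\cL_{m_*+\tau v}\,\rho_* .
\]
It is a finite rank perturbation of an operator of spectral radius less than one. Its spectrum in $\{|\zeta|\ge1\}$ therefore consists of finitely many eigenvalues of finite multiplicity. We call $\rho_*$ \emph{hyperbolic} if none of them has modulus one, and \emph{stable} if there are none at all. Counting algebraic multiplicities, put
\[
\Lambda:=\prod_{|\zeta|>1}|\zeta| ,
\]
so that $\Lambda=1$ in the stable case. A neighborhood $U\subset\R^d$ of $m_*$ is \emph{isolating} if $\rho_*$ is the only complete orbit with $\int\phi\rho_k\in\overline U$ for all $k$. For a hyperbolic equilibrium all small neighborhoods are isolating (Lemma \ref{pseudo}). We write $\mu_N$ for the measure with density $\rho_*^{\otimes N}$.

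\begin{hypothesis}\label{B}
The equilibrium $\rho_*$ is hyperbolic and $U$ is isolating. There are $b_1,b_2>0$ such that, for all large $N$, the Borel sets $H_N\subset\T^N$ satisfy
\[
\{\bar\phi\notin U\}\subset H_N,\qquad \mu_N(H_N)\le e^{-b_1N},
\]
and $H_N$ meets every circle parallel to a coordinate axis in at most $N^{b_2}$ arcs.
\end{hypothesis}

The last condition holds, for example, for every union of cubes of the grid of mesh $1/N$. Let $\cP_N$ be the transfer operator of $F_N$, and define the conditioned operator
\[
\cP_{H_N}\psi=\cP_N\big(1_{\T^N\setminus H_N}\psi\big).
\]
A \emph{quasi-stationary density} is a probability density $\psi_N$ with $\cP_{H_N}\psi_N=\lambda_N\psi_N$, where $\lambda_N>0$ is its \emph{rate of survival}. We denote the $L^1$ norm by $|\cdot|_1$ and work in $BV=BV(\T^N)$, with
\[
\|\psi\|=|\psi|_1+\Var\psi,\qquad \Var\psi=\sum_{i=1}^N|\partial_i\psi|(\T^N).
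\]

\begin{theorem}\label{thm1}
Assume Hypotheses \ref{A} and \ref{B}, and that $\Lambda<\sigma$, which is automatic if $\rho_*$ is stable. There are $C,c>0$ and $\theta\in(0,1)$, independent of $N$, such that the following holds for all large $N$.
\begin{enumerate}
\item[(a)] There are a quasi-stationary density $\psi_N\in BV$ and a positive linear functional $\nu_N$ on $BV$, with $\nu_N(1)>0$, such that
\begin{equation}\label{gap}
\big\|\lambda_N^{-n}\cP_{H_N}^n\psi-\nu_N(\psi)\psi_N\big\|\le N^C\theta^n\|\psi\|,\qquad n\ge0,\ \psi\in BV .
\end{equation}
In particular $\lambda_N$ is a simple eigenvalue, and the rest of the spectrum lies in $\{|z|\le\theta\lambda_N\}$.
\item[(b)] $|\lambda_N-\Lambda^{-1}|\le N^{-c}$. If $\rho_*$ is stable, then $0\le1-\lambda_N\le e^{-cN}$.
\item[(c)] For some integer $t\le C\log N$, the density $\psi_N^+$ obtained by conditioning $\psi_N$ to survive $t$ steps satisfies, for every Borel set $E$,
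\begin{equation}\label{dom}
\int_E\psi_N^+\le N^{-1}+e^{C\log^2N}\mu_N(E)^{1/2}.
\end{equation}
If $H_N$ is invariant under permutations of the sites, every $k$-site marginal of $\psi_N^+$ is within $C\sqrt{k/N}\,\log N$ of $\rho_*^{\otimes k}$ in $L^1$. If moreover $\rho_*$ is stable, so is every $k$-site marginal of $\psi_N$.
\end{enumerate}
\end{theorem}

An open expanding map usually has many quasi-stationary densities in $L^1$ \cite{DY}. By \eqref{gap}, $\psi_N$ is the one reached from every $BV$ density bounded away from zero. The condition $\Lambda<\sigma$ is the usual one for working in $BV$. For smoothed holes and regular initial densities it is not needed (Proposition \ref{soft}).

Our second result concerns the system without holes.

\begin{hypothesis}\label{C}
The operator $\cT$ has finitely many equilibria $\rho^1,\dots,\rho^J$, all hyperbolic. Every nonconstant complete orbit converges to some $\rho^a$ as $k\to-\infty$, and to some $\rho^b$ with $b>a$ as $k\to+\infty$.
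\end{hypothesis}

\begin{theorem}\label{thm2}
Assume Hypotheses \ref{A} and \ref{C}, and let $r$ be the number of stable equilibria. There are $C,c>0$ and $\theta\in(0,1)$, independent of $N$, such that for all large $N$ the operator $\cP_N$ on $BV$ has a spectral projection $\Pi_N$ of rank $r$ with
\[
\|\cP_N^n(I-\Pi_N)\|\le N^C\theta^n,\qquad n\ge0 .
\]
The $r$ corresponding eigenvalues lie within $e^{-cN}$ of $1$. The range of $\Pi_N$ has a basis that is $e^{-cN}$-close in $L^1$ to quasi-stationary densities given by Theorem \ref{thm1}, one for each stable equilibrium.
\end{theorem}

Under Hypothesis \ref{C}, then, $\cP_N$ has a spectral gap uniform in $N$ if and only if exactly one equilibrium is stable.

\subsection{Application to a deterministic Curie--Weiss model}
Fix $\beta>0$ and an integer $q\ge8\max\{1,\beta\}$. Let $\phi(x)=4\cos2\pi x$, and define $y=f(x,m)$ as the solution of
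\begin{equation}\label{CW}
y+\frac{\tanh(\beta m)}{4\pi}\sin2\pi y=qx .
\end{equation}
For $\beta>1$, let $m_+$ be the positive solution of $m=\tanh(\beta m)$, and fix $\delta\in(0,m_+)$.

\begin{corollary}\label{cor3}
Theorem \ref{thm2} applies to \eqref{CW}, with $r=1$ if $\beta<1$ and $r=2$ if $\beta>1$. If $\beta>1$, Theorem \ref{thm1} applies to the following holes.
\begin{enumerate}
\item[(a)] For $H_N=\{\bar\phi<\delta\}$, one has $1-\lambda_N\le e^{-cN}$, and the marginals of $\psi_N$ converge to products of the density $1+\frac12m_+\cos2\pi x$.
\item[(b)] For $H_N=\{|\bar\phi|>\delta\}$, one has $\lambda_N\to1/\beta$.
\end{enumerate}
\end{corollary}

\section{Prescribed mean fields}\label{S3}

From now on Hypothesis \ref{A} holds and $N$ is large. We drop the index $N$ from $F_N$, $\cP_N$ and $H_N$. The constants $C,c>0$ and $\theta\in(0,1)$ are independent of $N$ and may change from line to line, and $N^{o(1)}$ stands for a power of $\log N$. We use the maximum norm over sites and over times. When a hyperbolic equilibrium $\rho_*$ is under discussion, we translate $\phi$ and $f$ so that $m_*=0$.

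\subsection{One site}
Compositions of the maps $T_m$ lose memory exponentially fast. Precisely, there is $\gamma\in(\sigma^{-1},1)$ such that, for $\mathcal B\in\{BV(\T),C^1,C^2,C^3\}$ and all $m_1,\dots,m_k$,
\begin{equation}\label{memory}
\|\cL_{m_k}\cdots\cL_{m_1}g\|_{\mathcal B}\le C\gamma^k\|g\|_{\mathcal B}+C\Big|\int g\Big|,\qquad \cL_{m_k}\cdots\cL_{m_1}1\ge c .
\end{equation}
This is the standard consequence of the $L^1$ estimate of \cite{OSY} and the Lasota--Yorke inequalities. We shall increase $\gamma$ finitely many times in this subsection.

For a bounded sequence $\mm=(m_k)_{k\in\Z}$, put
\[
\rho_k(\mm)=\lim_{j\to-\infty}\cL_{m_{k-1}}\cdots\cL_{m_j}1,\qquad \Psi_k(\mm)=\int\phi\,\rho_k(\mm).
\]
Complete orbits correspond to solutions of $\mm=\Psi(\mm)$. Since $m\mapsto\cL_m$ is Lipschitz as a family of operators from $C^3$ to $C^2$, a telescopic sum gives
\begin{equation}\label{lip}
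\|\rho_k(\mm)-\rho_k(\mm')\|_{C^2}\le C\sum_{j<k}\gamma^{k-j}|m_j-m_j'| .
\end{equation}
The linearizations at a hyperbolic equilibrium are
\[
g_k(\mm)=\sum_{j<k}\cL_0^{k-1-j}\cR m_j,\qquad (\chi\mm)_k=\int\phi\,g_k(\mm).
\]
Indeed, $\rho_k-\rho_*=\sum_{j<k}\cL_0^{k-1-j}(\cL_{m_j}-\cL_0)\rho_j$, and $(\cL_{m_j}-\cL_0)\rho_j$ differs from $\cR m_j$ by $O(|m_j|^2+|m_j|\,\|\rho_j-\rho_*\|_{C^2})$ in $V$. Together with \eqref{lip}, this yields
\begin{equation}\label{quad}
|\Psi_k(\mm)-(\chi\mm)_k|\le C\sum_{j<k}\gamma^{k-j}|m_j|^2 .
\end{equation}
Let $\Ps$ and $\Pu$ be the stable and unstable spectral projections of $\cA$, and let $\Vu$ be the real range of $\Pu$. Then $|\det\cA|_{\Vu}|=\Lambda$, and $\cA^k\Ps$ and $\cA^{-k}\Pu$ have norm at most $C\gamma^k$. If $e=\mm-\chi\mm$, then
\begin{equation}\label{rec}
g_{k+1}=\cA g_k+\cR e_k,\qquad m_k=e_k+\int\phi g_k .
\end{equation}
Solving for $\Ps g_k$ forward from $-\infty$ and for $\Pu g_k$ backward from $+\infty$, we obtain
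\begin{equation}\label{green}
|m_k|\le C\sum_{j\in\Z}\gamma^{|k-j|}|e_j| .
\end{equation}
If $\rho_*$ is stable, only the terms with $j\le k$ are present.

Fix a closed ball containing $\phi(\T)$. A sequence $\mm$ with values in this ball is a \emph{$\delta$-orbit} on $[a,b]$ if $|m_k-\Psi_k(\mm)|\le\delta$ for $a\le k\le b$.

\begin{lemma}\label{pseudo}
Let $\rho_*$ be hyperbolic.
\begin{enumerate}
\item[(a)] Every sufficiently small neighborhood of $0$ is isolating.
\item[(b)] If $U$ is isolating, there is $\delta_0>0$ with the following property. If $\mm$ is a $\delta$-orbit on $[a,b]$, with $\delta\le\delta_0$ and $\dist(m_k,U)\le\delta_0$ on $[a,b]$, then $|m_k|\le C(\delta+\gamma^{k-a}+\gamma^{b-k})$ on $[a,b]$.
\item[(c)] If $\rho_*$ is stable and $\delta_1>0$, there are $\delta>0$ and $k_0$ with the following property. If $\mm$ is a $\delta$-orbit on $[a,b]$ and $|m_k|\le\delta$ on $[a-k_0,a)$, then $|m_k|\le\delta_1$ on $[a,b]$.
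\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{quad} and \eqref{green}, a complete orbit satisfies $\sup|m_k|\le C\sup|m_k|^2$.

(b) Let $\tau>0$. By \eqref{lip}, each $\Psi_k$ is continuous in the product topology. Since $U$ is isolating, compactness provides $\delta_0$ and $k_0$ such that the assumptions imply $|m_k|\le\tau$ on $[a+k_0,b-k_0]$. Take $\gamma_1\in(\gamma,1)$, and put
\[
\omega_k=\delta+\gamma_1^{\dist(k,\Z\setminus[a,b])},\qquad M=\sup_k|m_k|/\omega_k<\infty .
\]
For all $j,k$ we have $\omega_j\le\gamma_1^{-|k-j|}\omega_k$ and $|m_j|^2\le(\tau M+C_\tau)\omega_j$, where $C_\tau$ depends on $k_0$. By \eqref{quad}, $|e_k|\le C(1+\tau M+C_\tau)\omega_k$ on $[a,b]$. The same holds elsewhere, because there $\omega_k\ge1$. Now \eqref{green} gives $M\le C(1+\tau M+C_\tau)$, with $C$ independent of $\tau$. Choose $\tau=1/(2C)$, and rename $\gamma_1$ as $\gamma$.

(c) We may assume that $\delta_1$ is small. Replace $m_k$ by $0$ for $k<a-k_0$. By \eqref{lip} and \eqref{quad}, for all $k\le b$ we then have $|e_k|\le C(\delta+\gamma^{k_0}+\sup_{j<k}|m_j|^2)$. By the one-sided form of \eqref{green}, $|m_k|$ obeys the same bound, and the claim follows by induction on $k$.
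\end{proof}

The value of $\gamma$ is now fixed. Our unit of time is
\[
t:=\big\lceil10\log N/\log(1/\gamma)\big\rceil,\qquad\text{so that}\qquad \sigma^{-t}\le\gamma^t\le N^{-10}.
\]

\subsection{Many sites}
The matrix $DF$ is a diagonal matrix with entries at least $s$, plus a matrix of rank at most $d$ with entries bounded by $(s-\sigma)/N$. Hence $F$ lifts to a diffeomorphism of $\R^N$ whose inverse is $\sigma^{-1}$-Lipschitz. Moreover,
\[
\det DF=\prod_i\partial_xf(x_i,\bar\phi)\cdot\det\Big(I_d+\frac1N\sum_j\frac{\phi'(x_j)\otimes\partial_mf(x_j,\bar\phi)}{\partial_xf(x_j,\bar\phi)}\Big),
\]
where the average has norm at most $1-\sigma/s$. Thus $\log\det DF$ is $CN$-Lipschitz. Given an isolating neighborhood $U$, define the operator with a \emph{soft hole}
\[
\cS\psi=\cP\big(e^{-N\dist(\bar\phi,U)}\psi\big).
\]
If $\log\psi$ is $L$-Lipschitz, then $\log\cP^n\psi$ and $\log\cS^n\psi$ are $(\sigma^{-n}L+CN)$-Lipschitz. In particular both operators preserve
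\[
\cC=\{\psi>0:\ \log\psi\text{ is $N^2$-Lipschitz}\}.
\]
Note that $\|\psi\|\le(1+N^2)|\psi|_1$ for $\psi\in\cC$.

Let $\kappa_j$ be the density on $\T^N$ of $N$ independent two-sided exponential variables with mean modulus $\sigma^{-j}$, reduced modulo one. If $g\ge0$ is not zero, $\log(\kappa_j*g)$ is $N\sigma^j$-Lipschitz. Therefore
\begin{equation}\label{moll}
\cS^j(\kappa_j*g)\in\cC,\qquad |\psi-\kappa_j*\psi|_1\le\sigma^{-j}\|\psi\| .
\end{equation}
It follows that for every nonzero $\psi\in BV$ and $j\ge0$,
\begin{equation}\label{reg}
\cS^j|\psi|\le\varphi+e,\qquad\text{with }\ \varphi\in\cC,\quad |\varphi|_1\le|\psi|_1,\quad |e|_1\le\sigma^{-j}\|\psi\| .
\end{equation}
The same holds with $\cP$ in place of $\cS$.

We parametrize orbits of length $n$ by their lifted endpoints. For $\mm\in(\R^d)^n$ and $X\in\R/q^n\Z$, let
\[
y^k(X,\mm)=T_{m_k}^{-1}\circ\dots\circ T_{m_{n-1}}^{-1}(X)\in\R/q^k\Z .
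\]
The first two derivatives of $y^k$ in $\mm$ are bounded by $C$, and those of $\log\partial_Xy^0=-\sum_k\log\partial_xf(y^k,m_k)$ by $Cn$. For $X\in(\R/q^n\Z)^N$ we apply $y^k$ to each site. Given a probability density $\psi$, set
\begin{gather*}
\Phi_k(X,\mm)=\bar\phi\big(y^k(X,\mm)\big),\qquad P_\mm(X)=\psi\big(y^0(X,\mm)\big)\prod_i\partial_Xy^0(X_i,\mm),\\
Q(X,\mm)=P_\mm(X)\big/\det\big(I-D_\mm\Phi(X,\mm)\big).
\end{gather*}
Thus $P_\mm$ is the density of the endpoint when the mean field is prescribed to be $\mm$. Summing a geometric series, we find that $D_\mm\Phi$ has norm at most $(s-\sigma)/(s-1)<1$. Hence the equation $\mm-\Phi(X,\mm)=w$ has a unique solution $\mm(X,w)$, which is $C$-Lipschitz in $w$. Also, $\log\det(I-D_\mm\Phi)$ and its derivative in $\mm$ are $O(n)$.

\begin{lemma}\label{change}
Let $w\in(\R^d)^n$, let $x^0$ have density $\psi$, and let $x_i^{k+1}=f(x_i^k,\bar\phi(x^k)+w_k)$. Then $X=x^n\in(\R/q^n\Z)^N$ has density $Q(X,\mm(X,w))$.
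\end{lemma}

\begin{proof}
Put $m_k=\bar\phi(x^k)+w_k$. The map $(x^0,w)\mapsto(X,w)$ is the composition of the diffeomorphisms $(x^0,w)\mapsto(x^0,\mm)\mapsto(X,\mm)\mapsto(X,w)$. The first is triangular with Jacobian one. The second has Jacobian $\prod_i\partial_Xy^0(X_i,\mm)^{-1}$, and the third has Jacobian $\det(I-D_\mm\Phi)$.
\end{proof}

Along an orbit of $F$ we write $m_k=\bar\phi(F^kx)$, with $m_k=m_0$ for $k<0$. We denote by $\PP_\psi$ the law of $x$ with density $\psi$.

\begin{proposition}\label{conc}
For every probability density $\psi\in\cC$, all $k\ge t$ and $\delta>0$, and every Borel set $E$,
\begin{align}
\PP_\psi\big(|m_k-\Psi_k(\mm)|>\delta\big)&\le e^{C\log^2N-cN\delta^2},\label{c1}\\
\PP_\psi\big(F^kx\in E,\ |m_j|\le\delta\text{ for }k-t\le j<k\big)&\le e^{C\log^2N+CN\delta^2}\mu_N(E)^{1/2}.\label{c2}
\end{align}
\end{proposition}

\begin{proof}
Since $\cP$ preserves $\cC$, and the values $m_j$ with $j<k-t$ affect $\Psi_k$ by $O(N^{-10})$, we may take $k=t$. Round $(m_0,\dots,m_{t-1})$ to a grid of mesh $N^{-2}$. There are at most $e^{C\log^2N}$ possible results $\hat\mm$. Let $[\hat\mm]$ be the corresponding set of initial conditions, and let $\hat\cL=\cL_{\hat m_{t-1}}\cdots\cL_{\hat m_0}$. The function $\log P_\mm$ is $CN^2$-Lipschitz in $\mm$, so Lemma \ref{change} with $w=0$ gives $\cP^t(1_{[\hat\mm]}\psi)\le N^C\hat\cL^{\otimes N}\psi$.

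Next, $\psi$ is at most $3$ times its average on each cube of side $N^{-2}$. This averaged density is a mixture of products of densities $g_i$ with $\|g_i\|_{BV(\T)}\le CN^2$. By \eqref{memory}, $\hat\cL g_i\le(1+CN^{-8})\hat\cL1$. Therefore
\[
\cP^t(1_{[\hat\mm]}\psi)\le N^C(\hat\cL1)^{\otimes N}.
\]
On $[\hat\mm]$ we have $\Psi_t(\mm)=\int\phi\,\hat\cL1+O(N^{-2})$, so \eqref{c1} follows from Hoeffding's inequality and a sum over $\hat\mm$. If all $|m_j|\le\delta$, then $\hat\cL1/\rho_*=1+O(\delta+N^{-2})$. In that case $(\hat\cL1/\rho_*)^{\otimes N}$ has norm at most $Ce^{CN\delta^2}$ in $L^2(\mu_N)$, and the Cauchy--Schwarz inequality gives \eqref{c2}.
\end{proof}

Put $W_n=\prod_{k<n}e^{-N\dist(m_k,U)}$, the product being over $k\ge0$, so that $\cS^n\psi=\cP^n(W_n\psi)$. Let $\PP^n_\psi$ be the measure with density $W_n\psi$.

\begin{corollary}\label{confine}
Let $\rho_*$ be hyperbolic, $U$ isolating, and $\psi\in\cC$ with $|\psi|_1\le1$. If $4t\le n\le N$ and $C\log N\le R\le N^{1/4}$, then
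\begin{align}
\PP^n_\psi\big(|m_k|>R/\sqrt N\text{ for some }k\in[2t,n-t)\big)&\le e^{-cR^2},\label{c3}\\
\PP^n_\psi(F^kx\in E)&\le e^{-cR^2}+e^{CR^2}\mu_N(E)^{1/2},\qquad 3t\le k\le n-t.\label{c4}
\end{align}
\end{corollary}

\begin{proof}
An orbit with $\dist(m_k,U)>\delta_0$ for some $k\in[0,n)$ has $W_n\le e^{-\delta_0N}$. For the other orbits, combine \eqref{c1} with Lemma \ref{pseudo}(b) on $[t,n-1]$, taking for $\delta$ a small multiple of $R/\sqrt N$. This proves \eqref{c3}, and \eqref{c4} then follows from \eqref{c2}.
\end{proof}

\section{Soft holes}\label{S4}

In this section $\rho_*$ is any hyperbolic equilibrium and $U$ is isolating. Let $\eps=1/100$. A quantity is \emph{negligible} if it is $O(\exp(-cN^{2\eps}))$. For $a,b\ge0$ we write $a\lesssim b$ if $a\le(1+CN^{-\eps})b$ up to a negligible additive error, and $a\approx b$ if $a\lesssim b\lesssim a$.

The next proposition is the main step of the paper. It says that, for orbits that stay near the equilibrium, the initial and the final point become independent, with a small relative error, in time $O(\log N)$.

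\begin{proposition}\label{key}
Let $7t\le n\le18t$. Let $A,B$ be Borel functions on $\T^N$ such that $0<A\le\exp(N^{3\eps})$, $\log A$ is $2N^2$-Lipschitz, and $0\le B\le1$. Put
\[
I(R)=\int A\cdot B\circ F^n\cdot1_{\{|m_k|\le R/\sqrt N\text{ for }0\le k<n\}}\,d\mu_N .
\]
There are numbers $\ell(A)\ge0$, independent of $B$ and $n$, and $h(B)\ge0$, independent of $A$ and $n$, such that
\[
I(N^\eps)\lesssim\Lambda^{-n}\ell(A)h(B)\lesssim I(N^{4\eps}),
\]
uniformly in $A$, $B$ and $n$. For $A=B=1$ one has $I(N^\eps)\ge\exp(-N^{o(1)})$.
\end{proposition}

\begin{proof}
We use Lemma \ref{change} with $\psi=\rho_*^{\otimes N}$, in the variable $u=\sqrt N\,\mm$. We also multiply $\Phi$ and $w$ by $\sqrt N$ without changing their names, so that $u(X,w)$ solves $u-\Phi(X,u)=w$. Now $P_u=p_u^{\otimes N}$ is a product, and $\E_u$ denotes the expectation with respect to it. Sequences $u$ are extended by zero to negative times.

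Split $u=(u^-,u^\circ,u^+)$ according to the time intervals $[0,2t)$, $[2t,n-t)$ and $[n-t,n)$. Let
\[
D=\big\{u:\ |u^\pm|\le2N^\eps,\ \ |u^\circ|\le\tfrac12N^{4\eps},\ \ |\Pu g_{n-t}(u)|\le C_1N^\eps\big\},
\]
where $C_1$ is so large that $D\supset\{|u|\le2N^\eps\}$. Let $\eta$ be the probability density on $\R^d$ proportional to $\exp(-N^{12\eps}\sum_l|v_l|)$.

An event is \emph{rare} if its probability is at most $\exp(-N^{4\eps})$. The random variables integrated below are bounded by $\exp(2N^{3\eps})$, and the volume of $D$ is at most $\exp(N^{o(1)})$. Rare events therefore make negligible contributions.

\emph{Step 1: adding noise to the mean field.}
Let $\tilde A(X,u)=A(F^{-t}y^t(X,u))$, where $F^{-t}$ is the inverse of the lift. For $u=u(X,0)$ this is the value of $A$ at the initial point of the true orbit ending at $X$. A bounded change of $y^t$ multiplies $\tilde A$ by $1+O(N^{-8})$. Define
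\[
J=\int_D\E_u\Big[\tilde A(X,u)\,B(X)\prod_{k=0}^{n-1}\eta\big(u_k-\Phi_k(X,u)\big)\Big]\,du .
\]
We claim that $I(N^\eps)\lesssim J\lesssim I(N^{4\eps})$. The substitution $w=u-\Phi(X,u)$ and Lemma \ref{change} give
\[
J=\iint\big(1_D\tilde ABQ\big)(X,u(X,w))\,dX\,\eta^{\otimes n}(w)\,dw,\qquad
I(R)=\int\big(1_{\{|u|\le R\}}\tilde ABQ\big)(X,u(X,0))\,dX .
\]
The event $|w|>N^{-7\eps}$ is rare, and $Q(X,u(X,w))$ is a probability density for each $w$. So we may assume that $|u(X,w)-u(X,0)|\le CN^{-7\eps}$. Then $|u(X,0)|\le N^\eps$ implies $u(X,w)\in D$, which in turn implies $|u(X,0)|\le N^{4\eps}$.

To compare the densities, let $\Xi(X)=D_u\log P_u(X)|_{u=0}$. Under $P_0$, it is $N^{-1/2}$ times a sum of $N$ independent vectors bounded by $Cn$. They are centered, because $\int p_u=1$ for all $u$. Hence
\begin{equation}\label{score}
P_0(|\Xi|>v)\le N^{o(1)}\exp\big(-v^2/N^{o(1)}\big).
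\end{equation}
The second derivative of $\log P_u$ in $u$ is $O(n)$, and so
\begin{equation}\label{logQ}
|D_u\log Q(X,u)|\le N^{o(1)}\big(1+|\Xi(X)|+|u|\big),\qquad Q(X,0)=N^{O(1)}P_0(X).
\end{equation}
In particular, $Q(X,u)\le\exp\big(N^{4\eps+o(1)}(|\Xi|+N^{4\eps})\big)P_0(X)$ whenever $|u|\le N^{4\eps}$. By \eqref{score}, the integral of this bound over $\{|\Xi|>N^{5\eps}\}$ is at most $\exp(-N^{9\eps})$. On the complement, \eqref{logQ} shows that $Q(X,u(X,w))/Q(X,u(X,0))=1+O(N^{-2\eps+o(1)})$. This proves the claim.

The last assertion of the proposition also follows. With $P_0$-probability at least $1/2$, both $|\Xi|$ and $|\Phi(X,0)|$ are at most $N^{o(1)}$. On this event $|u(X,0)|\le C|\Phi(X,0)|\le N^{o(1)}$, and \eqref{logQ} gives $Q(X,u(X,0))\ge\exp(-N^{o(1)})P_0(X)$.

\emph{Step 2: the fluctuations do not depend on $u^\circ$.}
Fix $u\in D$ and let $u'=(u^-,0,u^+)$. For a single site, put
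\[
\pi(X)=\big(\lfloor y^t(X,u')\rfloor,\ X\bmod1\big)\in(\Z/q^t\Z)\times\T .
\]
We first show that the densities of $\pi$ under $p_u$ and under $p_{u'}$ have ratio $1+O(N^{-10})$. The variable $y^t(X,u)$ under $p_u$ and the variable $y^t(X,u')$ under $p_{u'}$ have the same density, whose logarithm is $C$-Lipschitz. Since $u=u'$ on $[t,2t)$, we have $|y^t(X,u)-y^t(X,u')|\le C\sigma^{-t}$. Fixing the first component of $\pi$ thus amounts to restricting either variable to an interval whose endpoints are within $CN^{-10}$ of two given consecutive integers. The two probabilities have ratio $1+O(N^{-10})$, and the two conditional densities, reduced modulo one, are bounded in $BV(\T)$. By \eqref{memory}, both conditional densities of $X\bmod1$ are uniformly within $CN^{-10}$ of the image of $1$ under the last $t$ transfer operators. These operators are the same for $u$ and $u'$, so the ratio is as stated.

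Multiplying $p_u$ by a function of $\pi$ of the form $1+O(N^{-10})$, we obtain a density $\tilde p$ under which $\pi$ has exactly the same law as under $p_{u'}$. Using $\tilde p$ instead of $p_u$ at all sites multiplies $J$ by $1+O(N^{-9})$. Moreover $\tilde p/p_{u'}=1+O(N^{4\eps-1/2+o(1)})$. A maximal coupling in each fiber of $\pi$ produces independent pairs $(X_i,X_i')$, with marginals $\tilde p$ and $p_{u'}$, such that
\[
\pi(X_i)=\pi(X_i'),\qquad \PP(X_i\ne X_i')\le N^{4\eps-1/2+o(1)} .
\]
Then $B(X)=B(X')$ and $\tilde A(X,u)=(1+O(N^{-8}))\tilde A(X',u')$.

For fixed $k$, the variables $\Delta_i=\phi(y^k(X_i,u))-\phi(y^k(X_i',u'))$ are independent and bounded, and $\E|\Delta_i|^2\le N^{4\eps-1/2+o(1)}$. Under $p_u$, the density of $y^k\bmod1$ is $\rho_k(u/\sqrt N)$. Hence \eqref{quad} gives
\[
\sqrt N\,\E\Delta_i=(\chi u)_k-(\chi u')_k+O(N^{8\eps-1/2}).
\]
By Bernstein's inequality \cite{BLM}, $N^{-1/2}|\sum_i(\Delta_i-\E\Delta_i)|$ exceeds $N^{5\eps-1/4}$ with probability at most $\exp(-N^{5\eps})$. Outside a rare event we therefore have
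\[
\Phi(X,u)=\chi u+\xi+O(N^{5\eps-1/4}),\qquad\text{where }\ \xi:=\Phi(X',u')-\chi u' .
\]
Since $\log\eta$ is $CN^{12\eps}$-Lipschitz and $17\eps-1/4=-8\eps$, we conclude that
\begin{equation}\label{J2}
J\approx\int_D\E_{u'}\Big[\tilde A(X',u')\,B(X')\prod_{k=0}^{n-1}\eta\big(u_k-(\chi u)_k-\xi_k\big)\Big]\,du .
\end{equation}
In this integrand $u^\circ$ appears only through $u-\chi u$. By Hoeffding's inequality, the event $|\xi|>N^{3\eps}$ is rare.

\emph{Step 3: integration over $u^\circ$.}
Fix $u^\pm$ and $X'$ with $|\xi|\le N^{3\eps}$. For $2t\le k<n-t$, substitute $w_k=u_k-(\chi u)_k-\xi_k$. This change of variables is triangular with Jacobian one. It turns the integral over $u^\circ$ into an expectation $\E_w$ over independent variables $w_k$ with density $\eta$. By \eqref{rec}, the functions $g_k=g_k(u)$ satisfy
\[
g_{k+1}=\cA g_k+\cR(\xi_k+w_k),\qquad 2t\le k<n-t,
\]
where $g_{2t}=O(N^\eps)$ is determined by $u^-$. The factors with $k\ge n-t$ in \eqref{J2} depend on $u^\circ$ only through $g_{n-t}$. We denote their product by $\Theta(g_{n-t})$. The function $\log\Theta$ is $CN^{12\eps}$-Lipschitz on $V$.

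Put $z=\Pu g_{n-t}$. Outside a rare event, all $|w_k|\le1$. If also $|z|\le C_1N^\eps$, then solving the stable part of the recursion forward and the unstable part backward shows that $|u^\circ|\le CN^{3\eps}$. So the condition $u\in D$ reduces to $|z|\le C_1N^\eps$. Furthermore,
\[
\Ps g_{n-t}=Y+O(N^{-9}),\qquad \cA^{3t-n}z=Z+\Gamma+O(N^{-9}),
\]
where the second error depends only on the $w_k$ with $k\ge3t$, and
\begin{gather*}
Y=\sum_{k=n-2t}^{n-t-1}\cA^{n-t-1-k}\Ps\cR(\xi_k+w_k),\\
Z=\Pu g_{2t}+\sum_{k=2t}^{3t-1}\cA^{2t-1-k}\Pu\cR\xi_k,\qquad \Gamma=\sum_{k=2t}^{3t-1}\cA^{2t-1-k}\Pu\cR w_k .
\end{gather*}

The ranges of $\cA^{-j}\Pu\cR$, for $1\le j\le\dim\Vu$, span $\Vu$. This is the Hautus test of control theory. Their span is invariant, so if it were proper there would be a nonzero complex functional $l$ on $V$ with $l\cA=\zeta l$, $|\zeta|>1$ and $l\cR=0$. Then $l\cL_0=\zeta l$, which contradicts \eqref{memory}. Consequently, a translation of $\Gamma$ by $v\in\Vu$ is produced by translating a bounded number of the $w_k$ by $O(|v|)$. Thus $\Gamma$ has a density $\varpi$ on $\Vu$ whose logarithm is $CN^{12\eps}$-Lipschitz. In particular $\varpi\le N^C$. (If $\Vu=\{0\}$, set $\varpi=1$ and read integrals over $\Vu$ as evaluation at $0$.)

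We replace $\Theta(g_{n-t})$ by $\Theta(z+Y)$, at the cost of a factor $1+O(N^{-8})$, and then remove the restriction $|w_k|\le1$ for $k<3t$. Given the remaining $w_k$, the vector $Y$ is fixed, and on $\{|z|\le C_1N^\eps\}$ the density of $z$ is
\[
\Lambda^{3t-n}\varpi\big(\cA^{3t-n}z-Z+O(N^{-9})\big)=\big(1+O(N^{-8})\big)\Lambda^{3t-n}\varpi(-Z).
\]
After removing the other restrictions on $w$ and $\xi$, which exclude only rare events, we arrive at
\begin{equation}\label{J3}
J\approx\Lambda^{3t-n}\iint_{|u^\pm|\le2N^\eps}\E_{u'}[K_-K_+]\,du^-du^+,
\end{equation}
where
\[
K_-=\tilde A(X',u')\,\varpi(-Z)\prod_{k=0}^{2t-1}\eta\big(u_k-(\chi u)_k-\xi_k\big),\qquad
K_+=B(X')\,\E_w\int_{|z|\le C_1N^\eps}\Theta(z+Y)\,dz .
\]

\emph{Step 4: separation of the two ends.}
The factor $K_-$ involves only the $\xi_k$ with $k<3t$. It is a function of $u^-$ and of $y^{4t}=y^{4t}(X',u')$. These $\xi_k$ are $C\sqrt N\sigma^{-t}$-Lipschitz in $y^{4t}$, so $K_-$ is constant on unit cubes up to a factor $1+O(N^{-8})$.

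The factor $K_+$ involves only the $\xi_k$ with $k\ge n-2t$. Replacing $u^-$ by $0$ in the centering terms $(\chi u')_k$ changes them by $O(N^{-9})$, and multiplies $K_+$ by $1+O(N^{-8})$. After this change, $K_+$ is a function of $u^+$ and $y^{n-2t}\bmod1$ only.

Finally, $u'$ vanishes on $[4t,n-2t)$, which has length at least $t$. Given $\lfloor y^{4t}\rfloor$, the coordinates of $y^{n-2t}\bmod1$ are independent, and by \eqref{memory} they have densities $(1+O(N^{-10}))\rho_*$. Hence $\E_{u'}[K_-K_+]=(1+O(N^{-8}))\,\E_{u'}[K_-]\int K_+\,d\mu_N$, and \eqref{J3} becomes $J\approx\Lambda^{-n}\ell(A)h(B)$, with
\[
\ell(A)=\Lambda^{3t}\int_{|u^-|\le2N^\eps}\E_{u'}[K_-]\,du^-,\qquad h(B)=\int_{|u^+|\le2N^\eps}\int K_+\,d\mu_N\,du^+ .
\]
The first quantity is defined in terms of the first $4t$ steps, and the second in terms of the last $2t$ steps. Neither depends on $n$.
\end{proof}

\begin{proposition}\label{soft}
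There are a probability density $h_0\in\cC$ and $\lambda=\Lambda^{-1}(1+O(N^{-\eps}))$ with $\cS h_0=\lambda h_0$. For $\psi\in\cC$, the limit $\nu(\psi)=\lim_n\lambda^{-n}\int\cS^n\psi$ exists, and
\begin{equation}\label{softgap}
|\lambda^{-n}\cS^n\psi-\nu(\psi)h_0|_1\le N^C\theta^n|\psi|_1,\qquad n\ge0 .
\end{equation}
If $\Lambda<\sigma$, the same holds for all $\psi\in BV$, with $\|\psi\|$ in place of $|\psi|_1$.
\end{proposition}

\begin{proof}
\emph{Step 1: factorization.}
Let $\psi\in\cC$ be a probability density, $0\le B\le1$ and $11t\le n\le22t$. Apply Proposition \ref{key} with time $n-4t$ to
\[
A=\min\big\{\cS^{3t}\psi/\rho_*^{\otimes N},\ \exp(N^{3\eps})\big\},\qquad B'=W_t\cdot B\circ F^t .
\]
Since $U$ is a neighborhood of $0$, we have $I(N^{4\eps})\le\int B\,\cS^n\psi$. The set where the truncation in $A$ is active has $\mu_N$-measure at most $\exp(-N^{3\eps})$. So Corollary \ref{confine}, with $R=N^\eps$, gives $\int B\,\cS^n\psi\lesssim I(N^\eps)$. Therefore
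\begin{equation}\label{fact}
\int B\,\cS^n\psi\approx\Lambda^{-n}\ell'(\psi)h'(B),\qquad 11t\le n\le22t,
\end{equation}
where $\ell'(\psi)=\Lambda^{4t}\ell(A)$ and $h'(B)=h(B')$.

\emph{Step 2: the eigenvalue.}
The probability densities in $\cC$ form a compact convex subset of $C^0$, so Schauder's theorem provides $h_0$ and $\lambda>0$. Let $n_0=11t$, $a_k=|\cS^{kn_0}\rho_*^{\otimes N}|_1$ and $r_k=a_{k+1}/a_k$. Apply \eqref{fact} to $a_k^{-1}\cS^{kn_0}\rho_*^{\otimes N}$ and $B=1$, at the times $n_0$ and $2n_0$. This gives $r_kr_{k+1}\approx\Lambda^{-n_0}r_k$. By the last assertion of Proposition \ref{key}, $r_0\ge\exp(-N^{o(1)})$. Since $\Lambda^{-n_0}\ge N^{-C}$, induction shows that $r_k=\Lambda^{-n_0}(1+O(N^{-\eps}))$, uniformly in $k\ge1$. For fixed $N$ the densities $h_0$ and $\rho_*^{\otimes N}$ are comparable, so $\lambda^{n_0}=\lim_ka_k^{1/k}$. The estimate on $\lambda$ follows.

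\emph{Step 3: contraction.}
Let $\cQ=\lambda^{-n_0}\cS^{n_0}$, which has norm at most $N^C$ on $L^1$. For a probability density $\psi\in\cC$, put $\alpha=|\cQ\psi|_1$. Comparing \eqref{fact} for $\psi$ and for $h_0$, we get $\int B\,\cQ\psi\approx\alpha\int Bh_0$, uniformly in $B$. Taking for $B$ the indicators of the sets where $\cQ\psi/(\alpha h_0)$ is above $1+CN^{-\eps}$ or below $1-CN^{-\eps}$, we obtain
\[
|\cQ\psi-\alpha h_0|\le CN^{-\eps}\alpha h_0+e,\qquad\text{with $e\ge0$ and $|e|_1$ negligible}.
\]
Now write $\cQ\psi=\alpha h_0+\psi_+-\psi_-$, where
\[
\psi_\pm=\max\{\pm(\cQ\psi-\alpha h_0),0\}+N^{-\eps}(\cQ\psi+\alpha h_0).
\]
As $\log\cQ\psi$ and $\log h_0$ are $CN$-Lipschitz, $\log\psi_\pm$ is $CN^{1+\eps}$-Lipschitz, and so $\psi_\pm\in\cC$. Also $\psi_\pm\le CN^{-\eps}\alpha h_0+2e$. With $[\psi]:=|\psi|_1+|\cQ\psi|_1$, it follows that
\[
[\psi_+]+[\psi_-]\le N^{-\eps/2}[\psi].
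\]
By homogeneity we can iterate this decomposition. We obtain numbers $\alpha_k$ such that both $|\cQ^k\psi-\alpha_kh_0|_1$ and $|\alpha_{k+1}-\alpha_k|$ are at most $N^{-k\eps/2}[\psi]$. Since $[\psi]\le N^C$ and $n_0\le C\log N$, this proves \eqref{softgap} with $\theta$ independent of $N$.

\emph{Step 4: functions of bounded variation.}
Write $\psi=\sum_{j\ge0}\psi_j$, with $\psi_0=\kappa_0*\psi$ and
\[
\psi_j=\kappa_j*\psi-\kappa_{j-1}*\psi=\kappa_j*(\psi-\kappa_{j-1}*\psi)-\kappa_{j-1}*(\psi-\kappa_j*\psi).
\]
By \eqref{moll}, $|\psi_j|_1\le C\sigma^{-j}\|\psi\|$, and $\cS^j\psi_j$ is a combination, with coefficients of modulus one, of at most eight elements of $\cC$ of mass at most $C\sigma^{-j}\|\psi\|$. If $\Lambda<\sigma$, then $\lambda\sigma\ge1+c$, and we may set $\nu(\psi)=\sum_j\lambda^{-j}\nu(\cS^j\psi_j)$. The left side of \eqref{softgap} is then at most
\[
N^C\|\psi\|\Big(\sum_{j\le n}(\lambda\sigma)^{-j}\theta^{n-j}+\sum_{j>n}\big(\lambda^{-n}\sigma^{-j}+(\lambda\sigma)^{-j}\big)\Big),
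\]
which gives the claim with a larger $\theta$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{S5}

Under Hypothesis \ref{B}, the weights $1_{\T^N\setminus H}$ and $e^{-N\dist(\bar\phi,U)}$ both equal one outside $H$. In particular $0\le\cP_H\le\cS$. We shall transfer Proposition \ref{soft} to $\cP_H$, starting with a Lasota--Yorke inequality.

\begin{lemma}\label{LY}
For $\psi\in BV$ and $n\ge0$, with $a_k=\big|\cS^k|\psi|\big|_1$,
\[
\|\cP_H^n\psi\|\le N^C\Big((n+1)\sigma^{-n}\|\psi\|+\sum_{k=0}^n(n-k+1)\sigma^{k-n}a_k\Big).
\]
\end{lemma}

\begin{proof}
For smooth $\varphi$ we have $\partial_j\cP\varphi=\cP\big(\sum_i(DF^{-1})_{ij}(\partial_i\varphi-\varphi\,\partial_i\log\det DF)\big)$, and $\sum_j|(DF^{-1})_{ij}|\le\sigma^{-1}$. By approximation,
\begin{equation}\label{closedLY}
\Var\cP\varphi\le\sigma^{-1}\Var\varphi+CN|\varphi|_1,\qquad\varphi\in BV .
\end{equation}
The same holds for $\cS$, whose weight is at most one and is $CN$-Lipschitz. So $s_k=\Var\cS^k|\psi|$ satisfies $s_{k+1}\le\sigma^{-1}s_k+CNa_k$, with $s_0\le\Var\psi$.

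Recall that $|\partial_i\varphi|(\T^N)$ is the integral of the essential variations of $\varphi$ on the circles parallel to the $i$-th axis \cite[Section 3.11]{AFP}. On such a circle, multiplication by $1_{\T^N\setminus H}$ increases the variation by at most $2N^{b_2}\operatorname{ess\,sup}|\varphi|$. For $\varphi=\cP_H^k\psi$ we have $|\varphi|\le\cS^k|\psi|$, and the essential supremum of $\cS^k|\psi|$ on the circle is at most its variation plus its integral. Hence $v_k=\Var\cP_H^k\psi$ satisfies
\[
v_{k+1}\le\sigma^{-1}\big(v_k+2N^{b_2}(s_k+Na_k)\big)+CNa_k .
\]
Solving the two recursions proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(a) We verify the assumptions of Proposition \ref{pert} for
\[
\cQ=\lambda^{-1}\cP_H,\qquad r=1,\qquad h_1=\cQ^th_0 .
\]
Recall that $\lambda\sigma\ge1+c$. In Lemma \ref{LY} we have $a_k\le|\psi|_1$, and also $a_k\le N^C\lambda^k\|\psi\|$ by Proposition \ref{soft}. These two bounds give assumption (i). In particular $\|h_1\|\le N^C$.

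For $b\le\log^2N$, consider the positive operator $\mathcal E_b=\cS^t(\cS^b-\cP_H^b)\cS^{3t}$, which has norm at most one on $L^1$. For $\varphi\in\cC$, the mass $|\mathcal E_b\varphi|_1$ is the $\PP^{b+4t}_\varphi$-measure of the orbits that visit $H$ during $[3t,3t+b)$. By \eqref{c4} with $R=N^\eps$, and by Hypothesis \ref{B},
\begin{equation}\label{swap}
|\mathcal E_b\varphi|_1/|\varphi|_1\ \text{ is negligible, uniformly in $\varphi\in\cC$.}
\end{equation}
Take $\varphi=h_0$. Since $0\le h_1-\cQ^bh_1\le\lambda^{-b-4t}\mathcal E_bh_0$, the quantity $|\cQ^bh_1-h_1|_1$ is negligible. Since $\cS^th_1=\lambda^th_0-\lambda^{-4t}\mathcal E_th_0$, we have $|h_1|_1\ge|\cS^th_1|_1\ge\lambda^t/2\ge N^{-C}$. This is assumption (ii).

Next let $n=a+b+t\le\log^2N$, with $a\ge3t$. By \eqref{reg} with $j=a-3t$, and by \eqref{swap},
\[
|\cP_H^t\cS^b\cP_H^a\psi-\cP_H^n\psi|_1\le\big|\mathcal E_b\cS^{a-3t}|\psi|\big|_1\le N^C\sigma^{-a}\|\psi\| .
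\]
Applying Proposition \ref{soft} to $\cQ^a\psi$, we obtain
\[
|\cQ^n\psi-\nu(\cQ^a\psi)h_1|_1\le N^C\big(\theta^b+\lambda^{-n}\sigma^{-a}\big)\|\psi\| .
\]
Choose $b=\lfloor\alpha n\rfloor$, where $\alpha\in(0,1/2)$ satisfies $\sigma^{1-\alpha}>\Lambda$. This gives assumption (iii) for $n\ge8t$. For $n<8t$ it holds trivially, with the zero functional.

Proposition \ref{pert} now provides a projection $\Pi$ of rank one with $\cQ\Pi=z\Pi$, $|z|=1+O(1/N)$ and $\|\cQ^n(I-\Pi)\|\le N^C\theta^n$. Take $\psi\ge0$ with $\Pi\psi\ne0$. Since $\cQ$ is positive, every limit point of $(z/|z|)^n\Pi\psi$ is nonnegative. This forces $z>0$ and $\Pi\psi\ge0$. Hence $\Pi=\nu_N(\cdot)\psi_N$, with $\nu_N$ positive and $\psi_N$ a probability density, and \eqref{gap} holds with $\lambda_N=z\lambda$. If $\nu_N(1)$ were zero, $\nu_N$ would vanish on bounded functions. These are dense in $BV$, by truncation, so $\nu_N(1)>0$.

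(b) The first estimate follows from $\lambda_N=z\lambda$ and Proposition \ref{soft}. Suppose that $\rho_*$ is stable. Choose $\delta_1$ so small that the right side of \eqref{c2}, for $\delta=\delta_1$ and $E=H$, is at most $e^{-cN}$. Take $\delta$ from Lemma \ref{pseudo}(c). By Proposition \ref{key}, the event that $|m_k|\le N^{\eps-1/2}$ for all $k<11t$ has $\mu_N$-probability at least $\exp(-N^{o(1)})$. On this event, outside a set of probability $ne^{-cN}$, we have $|m_k|\le\delta_1$ up to time $n$, by \eqref{c1} and Lemma \ref{pseudo}(c). Outside a further set of probability $ne^{-cN}$, the orbit avoids $H$ during $[t,n]$, by \eqref{c2}. For $n=\lfloor e^{cN/2}\rfloor$, this and \eqref{gap} give
\[
\exp(-N^{o(1)})\le\big|\cP_H^{n-t}\cP^t\rho_*^{\otimes N}\big|_1\le N^C\lambda_N^{n-t}.
\]
Hence $1-\lambda_N\le e^{-cN/3}$.

(c) Lemma \ref{LY} gives $\lambda_N^n\|\psi_N\|\le N^C((n+1)\sigma^{-n}\|\psi_N\|+1)$. Taking for $n$ a large multiple of $\log N$, we find $\|\psi_N\|\le N^C$. For every $j\ge0$,
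\[
\psi_N^+\le\lambda_N^{-t}W_t\psi_N\le\lambda_N^{-j-4t}W_t\,\cS^{3t}\cS^j\psi_N .
\]
By \eqref{reg}, and by \eqref{c4} with $n=4t$ and $k=3t$,
\[
\int_E\psi_N^+\le\lambda_N^{-j-4t}\big(N^C\sigma^{-j}+e^{-cR^2}+e^{CR^2}\mu_N(E)^{1/2}\big).
\]
Choosing first $j$ and then $R$ as large multiples of $\log N$ gives \eqref{dom}.

By \eqref{dom} and Markov's inequality, the set where $\psi_N^+>e^{3C\log^2N}\rho_*^{\otimes N}$ has $\psi_N^+$-mass at most $2/N$. Conditioned on the complement of this set, $\psi_N^+$ has relative entropy $O(\log^2N)$ with respect to $\mu_N$. If $H$ is permutation invariant, so is this conditioned density, because $\lambda_N$ is simple. Relative entropy with respect to a product measure is superadditive, so each $k$-site marginal has relative entropy $O(kN^{-1}\log^2N)$. Pinsker's inequality gives the stated bound. Finally, $|\psi_N^+-\psi_N|_1\le2(1-\lambda_N^t)$, which is exponentially small in the stable case.
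\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{S6}

The mean fields $m^a=\int\phi\rho^a$ are distinct, since $\rho^a$ is the unique invariant density of $T_{m^a}$. Choose $\delta_1>0$ so that the open balls $U_a$ of center $m^a$ and radius $3\delta_1$ are isolating and have disjoint closures. We call $k$ a \emph{transition} of a sequence $\mm$ if no $U_a$ contains both $m_k$ and $m_{k+1}$.

\begin{lemma}\label{trans}
There are $\delta>0$ and $K$ such that a $\delta$-orbit on an interval has at most $K$ transitions in that interval.
\end{lemma}

\begin{proof}
Otherwise, for each $i$ there is a $(1/i)$-orbit with at least $2i$ transitions. Center it at its $i$-th transition. Along a subsequence we obtain in the limit a complete orbit with a transition at $0$. It joins some $\rho^{a_0}$ to some $\rho^{a_1}$ with $a_1>a_0$, and its mean field lies in $U_{a_1}$ from some time $k_1$ on. The first transition of the $i$-th sequence after $k_1$ therefore occurs at a time that tends to infinity with $i$, and it is the $(i+O(1))$-th one. Centering there, we obtain a nonconstant complete orbit whose past lies in $\overline U_{a_1}$. It joins $\rho^{a_1}$ to some $\rho^{a_2}$ with $a_2>a_1$. The construction can be repeated indefinitely, which is impossible.
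\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For each stable equilibrium $\rho^a$, let
\[
H^a=\big\{x:\ |\bar\phi(\lfloor Nx\rfloor/N)-m^a|>2\delta_1\big\}.
\]
By Hoeffding's inequality, these holes satisfy Hypothesis \ref{B} with $U=U_a$. Their complements are disjoint, and they contain the sets $\{|\bar\phi-m^a|\le\delta_1\}$. Let $\psi^a$ and $\lambda_a$ be given by Theorem \ref{thm1}. Since $\cP^n\psi^a\ge\lambda_a^n\psi^a$,
\begin{equation}\label{almost}
|\cP^n\psi^a-\psi^a|_1\le2ne^{-cN},\qquad\int_{H^a}\psi^a=1-\lambda_a\le e^{-cN}.
\end{equation}
We apply Proposition \ref{pert} to $\cQ=\cP$ and the functions $\psi^a$. Assumption (i) follows from \eqref{closedLY}. Assumption (ii) follows from \eqref{almost} and $\|\psi^a\|\le N^C$.

To check (iii), let $\psi\in\cC$ be a probability density, let $2t\le n\le\log^2N$, and fix a small $\delta>0$. By \eqref{c1}, outside a set of probability $e^{-cN}$ the mean field is a $\delta$-orbit on $[t,2n]$. By Lemma \ref{trans}, it then stays in a single $U_a$ for $l=\lfloor cn\rfloor$ consecutive times in $[t,n]$.

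Suppose that $\rho^a$ is unstable, and let $\cS_a$ be the corresponding operator with a soft hole. The probability of such a stay starting at time $k$ is at most $|\cS_a^l\cP^k\psi|_1$. By \eqref{softgap}, which does not require $\Lambda<\sigma$, this is at most $N^C\theta^n$. Suppose instead that $\rho^a$ is stable. If $\delta$ is small enough, Lemma \ref{pseudo}(b) and (c) show that $|m_k-m^a|\le\delta_1$ from the middle of the stay until time $2n$. Summing over the starting times and the equilibria, we get
\[
\Big|\Big(\cP^n-\sum_a\cP_{H^a}^n\Big)\cP^n\psi\Big|_1\le N^C\theta^n .
\]
The operator in parentheses is positive and has norm at most one on $L^1$. Thus, by \eqref{reg} for $\cP$ and by \eqref{gap}, every $\psi\in BV$ satisfies
\[
\Big|\cP^{2n+j}\psi-\sum_a\lambda_a^n\,\nu_N^a(\cP^{n+j}\psi)\,\psi^a\Big|_1\le\big(N^C\theta^n+\sigma^{-j}\big)\|\psi\| .
\]
Taking $j\in\{n,n+1,n+2\}$ gives (iii) for times at least $6t$, and for smaller times it is trivial. Proposition \ref{pert} yields the projection $\Pi_N$ and the bound on $\cP^n(I-\Pi_N)$.

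It remains to locate the eigenvalues of the restriction $\mathsf T$ of $\cP$ to the range of $\Pi_N$. Consider the $r\times r$ matrices
\[
(\mathsf G_n)_{ba}=\int_{\T^N\setminus H^b}\cP^n\Pi_N\psi^a .
\]
For $n\in\{N,N+1\}$, the bound just obtained and \eqref{almost} give $|\cP^n\Pi_N\psi^a-\psi^a|_1\le e^{-cN}$, and hence $\mathsf G_n=I+O(e^{-cN})$. Write $\mathsf G_n=\mathsf B\mathsf T^n\mathsf E$, where $\mathsf E$ maps the $a$-th basis vector of $\mathbb C^r$ to $\Pi_N\psi^a$ and $\mathsf B$ takes the $r$ integrals. All three maps act between spaces of dimension $r$, so they are invertible. Therefore
\[
\mathsf B\mathsf T\mathsf B^{-1}=\mathsf G_{N+1}\mathsf G_N^{-1}=I+O(e^{-cN}),
\]
and the eigenvalues of $\mathsf T$ are exponentially close to $1$. The functions $\cP^N\Pi_N\psi^a$ form the required basis.
\end{proof}

\section{Proof of Corollary \ref{cor3}}\label{S7}

\begin{proof}
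Differentiating \eqref{CW} gives $\partial_xf\ge2q/3$ and $|\partial_mf|\le\beta/(2\pi)$. As $|\phi'|\le8\pi$,
\[
\sigma\ge\tfrac23q-4\beta\ge\tfrac43\max\{1,\beta\},
\]
and Hypothesis \ref{A} holds. The map $T_m$ is $x\mapsto qx$ followed by a diffeomorphism, and the transfer operator of $x\mapsto qx$ annihilates $\cos2\pi x$. Hence
\[
\cL_m1=1+\tfrac12\tanh(\beta m)\cos2\pi x,\qquad \cL_m\cos2\pi x=0 .
\]
It follows that $\Psi_k(\mm)=\tanh(\beta m_{k-1})$. Complete orbits therefore correspond to two-sided orbits of the increasing map $m\mapsto\tanh(\beta m)$.

At an equilibrium, $\cos2\pi x$ is an eigenfunction of $\cA$ with eigenvalue $\beta(1-m_*^2)$. On the quotient of $V$ by this function, $\cA$ agrees with $\cL_{m_*}$, so there is no other eigenvalue of modulus at least one. If $\beta<1$, the only complete orbit is the stable equilibrium with $m_*=0$. If $\beta>1$, that equilibrium is hyperbolic with $\Lambda=\beta<\sigma$, the equilibria with $m_*=\pm m_+$ are stable, and every other complete orbit goes from $0$ to $\pm m_+$. This verifies Hypothesis \ref{C}.

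For $\beta>1$, it also shows that $[\delta,\infty)$ is isolating for $m_+$ and that $[-\delta,\delta]$ is isolating for $0$. The corresponding holes have exponentially small measure by Hoeffding's inequality, and they meet each coordinate circle in at most two arcs. So Hypothesis \ref{B} holds in both cases.
\end{proof}

\appendix
\section{A perturbation result}\label{app}

\begin{proposition}\label{pert}
Let $C_0\ge1$, $\theta_0\in(0,1)$ and $r$ be independent of $N$. Let $\cQ$ be a bounded operator on $BV(\T^N)$, and let $h_1,\dots,h_r\in BV$. Suppose that, for all $n\le\log^2N$ and $\psi\in BV$:
\begin{enumerate}
\item[(i)] $\|\cQ^n\psi\|\le N^{C_0}\|\psi\|$ and $\|\cQ^n\psi\|\le N^{C_0}(\theta_0^n\|\psi\|+C_0^n|\psi|_1)$;
\item[(ii)] $\|h_a\|\le N^{C_0}$, $|\cQ^nh_a-h_a|_1\le\theta_0^{\log^2N}$, and $|\sum_ac_ah_a|_1\ge N^{-C_0}\max_a|c_a|$ for all scalars $c_a$;
\item[(iii)] there are linear functionals $c_{a,n}$ with $|\cQ^n\psi-\sum_ac_{a,n}(\psi)h_a|_1\le N^{C_0}\theta_0^n\|\psi\|$.
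\end{enumerate}
Then, for large $N$, $\cQ$ has a spectral projection $\Pi$ of rank $r$ such that $\|\cQ^n(I-\Pi)\|\le N^C\theta^n$ for all $n\ge0$. The eigenvalues of $\cQ$ on the range of $\Pi$ have modulus $1+O(1/N)$. The constants $C$ and $\theta<1$ depend only on $C_0$, $\theta_0$ and $r$.
\end{proposition}

\begin{proof}
Let $n\le\frac13\log^2N$. The constants below do not depend on $n$. The assumptions imply $|c_{a,n}(\psi)|\le N^C\|\psi\|$, so $e=\cQ^n\psi-\sum_ac_{a,n}(\psi)h_a$ satisfies $\|e\|\le N^C\|\psi\|$. Fix $\alpha\in(0,1)$ with $C_0^\alpha\theta_0<1$, and let $j=\lfloor\alpha n\rfloor$ and $h_a'=\cQ^jh_a$. By (iii) and the second inequality in (i), applied to $e$,
\[
\Big\|\cQ^{n+j}\psi-\sum_ac_{a,n}(\psi)h_a'\Big\|\le N^C\theta^n\|\psi\| .
\]
Taking $\psi=h_b'$ and using (ii), we get $c_{a,n}(h_b')=\delta_{ab}+O(N^C\theta^n)$. Once this error is small, we can multiply the functionals by the inverse of the matrix $(c_{a,n}(h_b'))$. We obtain a projection $\Pi_0$ of rank $r$ with
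\[
\|\Pi_0\|\le N^{C_2},\qquad\|\cQ^{n+j}-\Pi_0\|\le N^{C_2}\theta^n .
\]
Now choose $n=\lceil K\log N\rceil$, with $K$ so large that the last bound is at most $N^{-C_2-2}$, and put $n_1=n+j$.

Outside the open discs of radius $1/N$ around $0$ and $1$, the resolvent $(z-\Pi_0)^{-1}=(z-1)^{-1}\Pi_0+z^{-1}(I-\Pi_0)$ has norm at most $3N^{C_2+1}$. By a Neumann series, every operator on the segment from $\Pi_0$ to $\cQ^{n_1}$ has a resolvent there, of norm at most $6N^{C_2+1}$. Hence the Riesz projection $\Pi$ of $\cQ^{n_1}$ for the disc around $1$ has rank $r$. It commutes with $\cQ$, and the eigenvalues $z$ of $\cQ$ on its range satisfy $|z^{n_1}-1|\le1/N$. Integrating the resolvent over $|z|=1/N$ gives $\|\cQ^{kn_1}(I-\Pi)\|\le6N^{C_2-k}$ for all $k\ge0$. Since $n_1\le C\log N$, this and (i) complete the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.
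\bibitem{BKZ} J.-B. Bardet, G. Keller and R. Zweim\"uller. Stochastically stable globally coupled maps with bistable thermodynamic limit. \emph{Comm. Math. Phys.} 292 (2009), 237--270.
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{CGT} R. Castorrini, S. Galatolo and M. Tanzi. The differential of self-consistent transfer operators and the local convergence to equilibrium of mean field strongly coupled dynamical systems. arXiv:2407.09314.
\bibitem{CC} S. Chan-ashing and Q. Cormier. Metastable confinement of particle systems near linearly stable McKean--Vlasov equilibria. arXiv:2610.13655.
\bibitem{Cheng} R. Cheng. Propagation of chaos and Gaussian fluctuations for mean-field coupled maps. arXiv:2608.25772.
\bibitem{DY} M. F. Demers and L.-S. Young. Escape rates and conditionally invariant measures. \emph{Nonlinearity} 19 (2006), 377--397.
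\bibitem{ETT} S. Ekstroem, M. Tanzi and G. Tenaglia. Uniformly expanding coupled maps: self-consistent transfer operators and propagation of chaos. arXiv:2209.13571.
\bibitem{JL} L. Journel and P. Le Bris. On uniform in time propagation of chaos in metastable cases: the Curie--Weiss model. arXiv:2502.06429.
\bibitem{Kel} G. Keller. Globally coupled chaotic maps with bistable behaviour: large deviations. arXiv:1004.0134.
\bibitem{KL99} G. Keller and C. Liverani. Stability of the spectrum for transfer operators. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 28 (1999), 141--152.
\bibitem{KL06} G. Keller and C. Liverani. Uniqueness of the SRB measure for piecewise expanding weakly coupled map lattices in any dimension. \emph{Comm. Math. Phys.} 262 (2006), 33--50.
\bibitem{Ki81} Y. Kifer. The exit problem for small random perturbations of dynamical systems with a hyperbolic fixed point. \emph{Israel J. Math.} 40 (1981), 74--96.
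\bibitem{Ki90} Y. Kifer. Principal eigenvalues, topological pressure, and stochastic stability of equilibrium states. \emph{Israel J. Math.} 70 (1990), 1--47.
\bibitem{LMD} C. Liverani and V. Maume-Deschamps. Lasota--Yorke maps with holes: conditionally invariant probability measures and invariant probability measures on the survivor set. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 39 (2003), 385--412.
\bibitem{Mon} P. Monmarch\'e. Long-time propagation of chaos and exit times for metastable mean-field particle systems. arXiv:2503.00157.
\bibitem{OSY} W. Ott, M. Stenlund and L.-S. Young. Memory loss for time-dependent dynamical systems. \emph{Math. Res. Lett.} 16 (2009), 463--475.
\bibitem{PY} G. Pianigiani and J. A. Yorke. Expanding maps on sets which are almost invariant: decay and chaos. \emph{Trans. Amer. Math. Soc.} 252 (1979), 351--366.
\bibitem{TT} M. Tanzi and G. Tenaglia. Stability of quasi-stationary measures in high-dimensional products of mixing Markov chains. arXiv:2609.10178.
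\bibitem{TT2} G. Tenaglia and M. Tanzi. Uniform in time propagation of chaos for noisy mean-field coupled maps. arXiv:2609.05769.
\end{thebibliography}
\end{document}
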